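\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}
 {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Branchwidth of planar graphs excluding a grid minor]
{An asymptotically tight bound on the branchwidth of planar graphs excluding a grid minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

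\begin{document}

\begin{abstract}
We prove that planar graphs without a $t\times t$ grid minor have branchwidth at most $2t$. This is within an additive $2$ of optimal, and closes the gap between the coefficients $2$ and $3$ left by Gu and Tamaki (2012). It implies that these graphs have treewidth at most $3t-1$, where the best known bound was $4t+4$.

We also prove that the optimal coefficient for treewidth is strictly larger than $2$. This disproves a conjecture of Grigoriev, Marchal and Usotskaya (2009).
\end{abstract}

\maketitle

\section{Introduction}

For an integer $t\geq 2$, let $g(t)$ and $g_{\bw}(t)$ denote the largest treewidth and the largest branchwidth of a planar graph with no $t\times t$ grid minor. Robertson, Seymour and Thomas~\cite{RST} proved in 1994 that $g(t)\leq 6t-5$. The coefficient was lowered to $5$ by Grigoriev~\cite{Gri}, to $\frac92$ by Gu and Tamaki~\cite{GT}, and recently to $4$ by Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson~\cite{Six}, who showed that $g(t)\leq 4t+4$. For branchwidth, the coefficient $4$ of~\cite{RST} was lowered to $3$ in~\cite{GT}, and it has stayed there since.

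In this paper we determine $g_{\bw}(t)$ up to an additive constant.

\begin{theorem}\label{thm:main}
Let $t\geq 2$. Every planar graph with no $t\times t$ grid minor has branchwidth at most $2t$.
\end{theorem}

Gu and Tamaki~\cite{GT} showed that the Cartesian product of a cycle on $2h$ vertices and a path on $h$ vertices has branchwidth $2h$ and no $(h+1)\times(h+1)$ grid minor. Hence
\[
2t-2\leq g_{\bw}(t)\leq 2t .
\]
A graph of branchwidth $b\geq2$ has treewidth between $b-1$ and $\frac32b-1$~\cite{GM10}, so Theorem~\ref{thm:main} also improves the bound of~\cite{Six}.

\begin{corollary}\label{cor:tw}
We have $g(t)\leq 3t-1$ for every $t\geq2$.
\end{corollary}

The best known lower bound for treewidth is $g(t)\geq 2t-3$, which comes from the same cylinders (see~\cite{Six} for a discussion). Grigoriev, Marchal and Usotskaya~\cite{GMU} conjectured that $g(t)=2t+o(t)$. Theorem~\ref{thm:main} says that the analogous statement for branchwidth is true. Our second result is that the conjecture itself is false.

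\begin{theorem}\label{thm:lower}
There is a constant $c>2$ such that $g(t)\geq ct$ for all sufficiently large $t$.
\end{theorem}

Let us describe the proofs informally. The bounds in~\cite{GT,Six} are obtained by cutting the graph along short nooses into shallow pieces and decomposing each piece. We instead build the grid directly, in two steps.

In Step~1 we view the sphere as the quotient of $\R^2$ by the half-turns about the points of $\Z^2$. This quotient has four branch points, and we are free to choose where they lie in the graph. A tangle of order $k$ provides pairs of ``antipodal'' points, and allows us to exchange the two points of such a pair by a motion during which they stay antipodal. We place the branch points at two antipodal pairs, keep one pair fixed, and exchange the points of the other. At each moment, the lengths of closed walks in the lifted graph are recorded by a convex polygon, and antipodality keeps certain lattice points out of its interior. The polygon turns during the exchange. This forces it, at some moment, into a strip of a prescribed shape.

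In Step~2 we turn the strip, and one more supporting line of the polygon, into two Lipschitz coordinate functions on the lifted graph. Their level sets cut the sphere open into a square that is wide in both directions, and Menger's theorem gives the grid.

The antipodal pairs come from the work of Robertson and Seymour~\cite{GM11}, which also underlies the ratcatcher theorem of Seymour and Thomas~\cite{ST}. The polygon is the one that Schrijver~\cite{Sch} associates with a graph on the torus; de Graaf and Schrijver~\cite{dGS} used it to find toroidal grid minors. The new ingredient is the moving double cover that connects the two.

For Theorem~\ref{thm:lower} we perturb the round metric on the sphere so that great circles keep their length while many half great circles become shorter. Balacheff, Croke and Katz~\cite{BCK} used this idea to construct spheres whose shortest closed geodesic is longer than twice the diameter. A small diameter does not by itself exclude a large grid, so most of our work goes into a stability argument for wide quadrilaterals. Treewidth is bounded from below by spherical isoperimetry, as in Djidjev's lower bound for planar separators~\cite{Dji}.

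Two remarks are in order. First, let $\gm(G)$ be the side of the largest square grid minor of a planar graph $G$. If $\gm(G)\geq2$ then $\gm(G)\leq\bw(G)\leq2\gm(G)+2$. As planar branchwidth is computable in polynomial time~\cite{ST}, the value $\gm(G)$ can be approximated within a factor $2$, up to an additive constant. Second, we do not determine the optimal coefficient for treewidth. Our results place it in $(2,3]$, and the constant $c$ in Theorem~\ref{thm:lower} is not explicit.

Section~\ref{sec:prelim} collects definitions and the results that we quote. Steps~1 and~2 are carried out in Sections~\ref{sec:branch} and~\ref{sec:main}. Section~\ref{sec:lower}, which is independent of these two, proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, except that their lifts to $\R^2$ are infinite; multigraphs may have parallel edges. Plane graphs are drawn in a sphere $\Sigma$. Until the end of Section~\ref{sec:main}, all drawings and curves are piecewise linear. The number of edges of a walk $W$, counted with multiplicity, is its \emph{length} $|W|$.

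A \emph{quadrilateral} is a closed disk whose boundary is divided into four consecutive arcs $S_1,S_2,S_3,S_4$, its \emph{sides}. A \emph{crossing} is a curve in the quadrilateral that joins $S_1$ to $S_3$ or $S_2$ to $S_4$.

\begin{lemma}\label{lem:grid}
Let $t\geq2$, let $G$ be a plane multigraph, and let $Q$ be a quadrilateral whose boundary avoids $V(G)$ and is transversal to the edges, with no corner on $G$. If every crossing of $Q$ meets $G$ in at least $t$ points, then $G$ has a $t\times t$ grid minor.
\end{lemma}

\begin{proof}
Let $G_Q$ be the part of $G$ drawn in $Q$, with a new vertex of degree $1$ at each point of $G\cap\partial Q$. If a vertex set meets all paths of $G_Q$ between two opposite sides, then the other two sides are joined by an arc meeting $G_Q$ only in that set. By Menger's theorem, $G_Q$ therefore has $t$ disjoint paths between $S_1$ and $S_3$, and $t$ disjoint paths between $S_2$ and $S_4$. A graph drawn in a disk with two such families of paths, having $4t$ distinct ends, has a $t\times t$ grid minor (\cite{RST}; see also~\cite[Section~4.4]{HHHW}). Deleting the new vertices does not destroy this minor, and leaves a submultigraph of $G$.
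\end{proof}

The \emph{order} of a set $X\subseteq E(G)$ is the number of vertices incident with an edge in $X$ and an edge outside $X$. We use branchwidth through two standard facts~\cite{GM10}. If $\bw(G)\geq3$, then some $2$-connected block of $G$ has the same branchwidth as $G$. If $\bw(G)\geq k\geq3$, then $G$ has a \emph{tangle of order $k$}, that is, a family of edge sets of order less than $k$, called \emph{small}, such that
\begin{enumerate}[label=(T\arabic*)]
\item for every $X$ of order less than $k$, one of $X$ and $E(G)\setminus X$ is small;
\item no three small sets, distinct or not, have union $E(G)$;
\item every set consisting of one edge is small.
\end{enumerate}

Let $G$ be a $2$-connected plane graph with such a tangle. The \emph{radial graph} $R$ of $G$ has as its vertices those of $G$ and one point in each face of $G$, the latter being joined to all vertices on that face. We call the faces of $R$ \emph{cells}. Each cell is bounded by a $4$-cycle and contains exactly one edge of $G$, as a diagonal.

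A cycle $C$ of $R$ with $|C|<2k$ contains fewer than $k$ vertices of $G$. So for exactly one of the two closed disks bounded by $C$, the edges of $G$ in that disk form a small set. Denote this disk by $\ins(C)$. By (T2), the following hold for cycles of length less than $2k$:
\begin{enumerate}[label=(S\arabic*)]
\item if $C\subseteq\ins(C')$, then $\ins(C)\subseteq\ins(C')$;
\item if $C_1,C_2,C_3$ are the three cycles formed by three internally disjoint paths with the same ends, then $\ins(C_1)\cup\ins(C_2)\cup\ins(C_3)\neq\Sigma$.
\end{enumerate}
An assignment of disks with these properties is called a \emph{slope}. A closed walk $W$ of $R$ with $|W|<2k$ \emph{captures} a point $x\in\Sigma$ if $x$ lies on $W$, or $x\in\ins(C)$ for a cycle $C$ all of whose edges are used by $W$. Two points are \emph{far} if no closed walk of length less than $2k$ captures both. The following result is from~\cite[Section~8]{GM11}; see~\cite[Section~4]{ST} for this formulation on the sphere.

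\begin{theorem}[Robertson and Seymour]\label{thm:RS}
Let $R$ be a connected graph drawn in $\Sigma$, with a slope on its cycles of length less than $2k$. If $x\in\Sigma$ is captured by some closed walk of length less than $2k$, then the set of points far from $x$ is an open disk. In particular, it is nonempty and connected.
\end{theorem}

By (T3), the boundary of a cell captures the closure of that cell, so the theorem applies to every $x$. All points of a cell, or of an open edge of $R$, are captured by the same walks. We may thus speak of far cells and edges. No cell is far from itself.

\begin{lemma}\label{lem:swap}
There is a sequence $(U_0,V_0),\dots,(U_n,V_n)$ of pairs of far cells with $(U_n,V_n)=(V_0,U_0)$ such that each pair arises from the previous one as follows: one cell is kept, and the other is replaced by its neighbor across an edge of $R$ that is far from the cell that is kept.
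\end{lemma}

\begin{proof}
Let $\mathcal F\subseteq\Sigma\times\Sigma$ be the set of far pairs. It is symmetric. It is open, since each of the finitely many relevant walks captures a closed set. Suppose that $\mathcal F$ is the union of two disjoint open sets. By Theorem~\ref{thm:RS}, their projections to the first coordinate are disjoint and cover $\Sigma$. These projections are open, so one of them is empty. Thus $\mathcal F$ is connected.

Choose $(x,y)\in\mathcal F$ with both points in cells, and join it to $(y,x)$ by a path in $\mathcal F$. As $\mathcal F$ is open, we may assume that only one point moves at a time, that it avoids $V(R)$ and crosses edges transversally, and that the other point meanwhile rests in a cell. The pairs of cells visited form the required sequence.
\end{proof}

\section{Placing four branch points}\label{sec:branch}

Let $\Gamma$ be the group generated by the half-turns $z\mapsto 2p-z$ of $\R^2$, where $p\in\Z^2$. The quotient $\R^2/\Gamma$ is a sphere, which we identify with $\Sigma$. The quotient map $\sigma\colon\R^2\to\Sigma$ is a covering except over the four \emph{branch points}
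\[
a_1=\sigma(0,0),\qquad a_2=\sigma(1,1),\qquad b_1=\sigma(1,0),\qquad b_2=\sigma(0,1).
\]
It factors through the torus $\mathbb T=\R^2/2\Z^2$, which is a branched double cover of $\Sigma$. A closed curve $W$ in $\mathbb T$ lifts to a curve in $\R^2$ from some point $z$ to a point $z+2[W]$, and we call $[W]\in\Z^2$ its \emph{class}. A vector of $\Z^2$ is \emph{odd} if both of its coordinates are odd.

We use the following elementary facts. Two closed curves in $\mathbb T$ with linearly independent classes intersect. The class of a simple closed curve is zero or primitive. If an arc joins two branch points $\sigma(p),\sigma(q)$ and avoids the other two, then its preimage in $\mathbb T$ is a simple closed curve of class congruent to $p-q$ modulo $2$. If a disk contains $\sigma(p),\sigma(q)$ in its interior and avoids the other two branch points, then its boundary lifts to two simple closed curves, with classes again congruent to $p-q$.

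For a multigraph $D$ drawn in $\Sigma$ away from the branch points, write $\widehat D$ and $\widetilde D$ for its preimages in $\mathbb T$ and $\R^2$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:branch}
Let $k\geq5$ and let $G$ be a $2$-connected plane graph with $\bw(G)\geq k$. After applying a homeomorphism of $\Sigma$ to $G$ and its radial graph $R$, the branch points lie in four distinct cells, and the following hold.
\begin{enumerate}
\item Every closed walk in $\widehat R$ of odd class has length at least $2k$.
\item There is a linear form $\varphi$ on $\R^2$, whose coefficients are coprime odd integers, such that $|W|\geq k\,\varphi([W])$ for every closed walk $W$ in $\widehat R$.
\end{enumerate}
\end{theorem}

With $k$ fixed, let $P(D)$ be the convex hull of $0$ and of the points $2k[W]/|W|$, where $W$ ranges over the closed walks of positive length in $\widehat D$. A closed walk splits into cycles and edges traversed back and forth. So $P(D)$ is a centrally symmetric rational polygon, possibly degenerate, whose nonzero vertices come from cycles. The next lemma is a form of the homogeneity property in~\cite{Sch}.

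\begin{lemma}\label{lem:polygon}
If every closed walk in $\widehat D$ of odd class has length at least $2k$, then $\mu v\notin P(D)$ for every odd $v$ and every $\mu>1$.
\end{lemma}

\begin{proof}
Suppose otherwise, and for this $v$ take $\mu$ maximal. Then $\mu v$ is a vertex of $P(D)$, or a rational convex combination of two linearly independent vertices. In the second case the two corresponding cycles have a common vertex. In either case, by traversing the cycles suitable numbers of times, we get a closed walk $W$ with $[W]=nv$ for a positive integer $n$, and $|W|=2kn/\mu<2kn$.

Lift $W$ to a closed walk in the cylinder $\R^2/2v\Z$, where it winds $n$ times, and split it into cycles and edges traversed back and forth. A simple closed curve in a cylinder winds $0$ or $\pm1$ times. So at least $n$ of the cycles wind $\pm1$ times, and one of them has length less than $2k$. It projects to a closed walk in $\widehat D$ of class $\pm v$, a contradiction.
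\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Fix a tangle of order $k$, and take the sequence given by Lemma~\ref{lem:swap}. We first turn it into a sequence of drawings, and then show that one of these drawings is as required.

\medskip\noindent\textbf{Step 1. The drawings.}
We define plane multigraphs $R_0,R_1,\dots,R_{2n}$. Each $R_{2i}$ is the image of $R$ under a homeomorphism of $\Sigma$, and in $R_{2i}$ we have
\[
a_1\in U_0,\qquad a_2\in V_0,\qquad b_1\in U_i,\qquad b_2\in V_i .
\]
Choose any $R_0$ with this property. Given $R_{2i}$, suppose that $U_i$ is replaced by $U_{i+1}$ across the edge $r$; the case of $V_i$ is symmetric, with $b_2$ in place of $b_1$. Draw a second copy of $r$ through the cell $U_i$, so that the two copies bound a digon containing $b_1$ and no other branch point. This is $R_{2i+1}$. Deleting the old copy of $r$ gives $R_{2i+2}$, in which $b_1$ lies in $U_{i+1}$. Note that $R_{2i+1}$ contains both $R_{2i}$ and $R_{2i+2}$.

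\begin{claim}\label{cl:odd}
For every $j$, all closed walks in $\widehat R_j$ of odd class have length at least $2k$.
\end{claim}

\begin{proofclaim}
It suffices to treat $j=2i+1$, say with $b_1$ in the digon. Suppose that $W$ has odd class and $|W|<2k$, and let $W'$ be its projection to $R_j$. Collapse the closed digon onto the single edge $r$. This turns $W'$ into a closed walk $W''$ of $R$ of the same length, and puts $b_1$ on $r$.

Now $a_1$ is far from $a_2$, and $b_1$ is far from $b_2$. Hence there are $a\in\{a_1,a_2\}$ and $b\in\{b_1,b_2\}$ that are not captured by $W''$. No cycle of $W''$ separates $a$ from $b$, since one of the two disks that it bounds is captured. So $a$ and $b$ lie in the same component of $\Sigma\setminus W''$. Undoing the collapse, we find an arc from $a$ to $b$ that avoids $W'$ and the other two branch points.

The preimage of this arc in $\mathbb T$ is a closed curve disjoint from $W$. Its class is congruent to $(1,0)$ or $(0,1)$ modulo $2$, and so is linearly independent of the odd vector $[W]$. This is impossible.
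\end{proofclaim}

\noindent\textbf{Step 2. The linear form.}
In $R_0$, the branch points in the cell $U_0$ are $a_1$ and $b_1$. Thus its boundary lifts to a $4$-cycle of $\widehat R_0$ with primitive class $u\equiv(1,0)\pmod 2$. In $R_{2n}$, the branch points in $U_0$ are $a_1$ and $b_2$, which gives a $4$-cycle of $\widehat R_{2n}$ with class $u'\equiv(0,1)\pmod 2$. Therefore
\begin{equation}\label{eq:ends}
\pm\tfrac k2\,u\in P(R_0)\qquad\text{and}\qquad\pm\tfrac k2\,u'\in P(R_{2n}).
\end{equation}

Extend $u$ to a basis of $\Z^2$ whose second vector is congruent to $(0,1)$, and use coordinates in this basis. The change of basis is the identity modulo $2$, so it affects neither the notion of an odd vector nor statement~(ii). We now have $u=(1,0)$ and $u'=(p,q)$, with $p$ even and $q$ odd. Choose an odd integer $m$ with $|p+mq|\leq|q|$, and put
\[
\varphi(x,y)=x+my .
\]
Since $\varphi(u')$ is odd, we have $1\leq|\varphi(u')|\leq|q|$.

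\begin{claim}\label{cl:strip}
For some $j$, we have $\varphi\leq2$ on $P(R_j)$.
\end{claim}

\begin{proofclaim}
Suppose not. As $k\geq5$, there is $\mu$ with $1<\mu\leq k/4$ such that every $P(R_j)$ meets the line $\varphi=2\mu$. So each of the sets
\[
I_j=\{y\in\R:\ \mu\,(2-my,\,y)\in P(R_j)\}
\]
is a nonempty interval. Since $I_{2i+1}$ contains $I_{2i}$ and $I_{2i+2}$, the union $I$ of all the $I_j$ is an interval too.

By~\eqref{eq:ends}, we have $2\mu u\in P(R_0)$ and $2\mu u'/\varphi(u')\in P(R_{2n})$. Thus $I$ contains $0$ and $2q/\varphi(u')$. The latter has absolute value at least $2$, so $I$ contains some $y\in\{1,-1\}$. But then $(2-my,y)$ is odd, contradicting Claim~\ref{cl:odd} and Lemma~\ref{lem:polygon}.
\end{proofclaim}

Passing to a submultigraph if necessary, we may take $j$ even in Claim~\ref{cl:strip}. The drawing $R_j$ then satisfies (i) and (ii). It remains to check that the branch points lie in distinct cells. The points $a_1,a_2$ lie in distinct cells, and so do $b_1,b_2$. Hence a cell with more than one branch point contains exactly one from each pair. Its boundary lifts to a $4$-cycle $W$ with $\varphi([W])$ odd, and (ii), applied to $W$ or its reverse, gives $k\leq4$. This contradiction completes the proof.
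\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Let $t\geq2$ and $k=2t+1$, and let $G$ be a planar graph with $\bw(G)\geq k$. We must find a $t\times t$ grid minor. We may assume that $G$ is $2$-connected. Take the drawing and the form $\varphi$ given by Theorem~\ref{thm:branch}, and put $\eta=1/(2t+2)$. Then
\begin{equation}\label{eq:eta}
t(2+\eta)<k-2\eta .
\end{equation}

In each of the four cells that contain a branch point, replace the edge of $G$ by three parallel edges, the middle one passing through the branch point. The resulting multigraph $G^+$ has the same grid minors as $G$. Its faces are eight digons, together with one face for each face of $G$. The closures of the latter faces contain no branch point.

\subsection{Coordinate functions}

\begin{lemma}\label{lem:coord}
Let $\lambda$ be a linear form with $\lambda\leq k$ on $P(R)$. There is a continuous piecewise linear function $X\colon\R^2\to\R$ with the following properties.
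\begin{enumerate}
\item $X(2p-z)=2\lambda(p)-X(z)$ for all $p\in\Z^2$ and $z\in\R^2$. In particular, $X=\lambda$ on $\Z^2$.
\item If a curve avoids the branch points and lies in the closure of a face of $G^+$, then $X$ varies by at most $2+\eta$ along each of its lifts.
\item For $s\in\lambda(\Z^2)$, the level set $X^{-1}(s)$ is a locally finite graph. Its points outside $\Z^2$ have degree $2$, and the degree of each of its points in $\Z^2$ is twice an odd number.
\end{enumerate}
\end{lemma}

\begin{proof}
Give an edge of $\widetilde R$, directed from $z$ to $z'$, the weight $1-\lambda(z'-z)$. These weights descend to $\widehat R$, where a closed walk $W$ has weight $|W|-2\lambda([W])\geq0$. Hence there is a potential $h$ on $V(\widehat R)$ such that $h(z')-h(z)$ is at most the weight, for every directed edge $zz'$. View $h$ as a periodic function on $V(\widetilde R)$. Then $X_0=h+\lambda$ changes by at most $1$ along each edge. So does
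\[
X(z)=\tfrac12\bigl(X_0(z)-X_0(-z)\bigr),
\]
and this function satisfies (i). Put $X=\lambda$ on $\Z^2$.

Regard $\sigma^{-1}(G^+)$ as a plane graph whose vertices are the lifts of $V(G)$ and the points of $\Z^2$. We claim that the values of $X$ at two vertices of a common face differ by at most $2$. For a lift of a face of $G$ this holds because its vertices have a common neighbor in $\widetilde R$. A lift of a digon is a triangle $zz'p$ with $p\in\Z^2$. Its edge $zz'$ also bounds a face of the previous kind, so $|X(z)-X(z')|\leq2$. The boundary of the cell containing $\sigma(p)$ lifts to a path of length $4$ from $z$ to $2p-z$. Hence
\[
|X(z)-X(p)|=\tfrac12\,|X(z)-X(2p-z)|\leq2,
\]
and likewise for $z'$. This proves the claim.

Choose a triangulation of $\Sigma$ that contains $G^+$ as a subcomplex, in which the branch points are pairwise nonadjacent vertices, and lift it to $\R^2$. To each new vertex lying inside an edge or a face of $\sigma^{-1}(G^+)$, assign a value between the least and the greatest value at the vertices of that edge or face. Then perturb all values at vertices outside $\Z^2$ by less than $\eta/2$, so that they avoid the countable set $\lambda(\Z^2)$. Both operations can be done preserving (i), since $\Gamma$ acts freely outside $\Z^2$. Extend $X$ linearly over the triangles.

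Now (i) and (ii) hold. A level set as in (iii) contains no vertex of the triangulation outside $\Z^2$, so it has degree $2$ outside $\Z^2$. If it contains $p\in\Z^2$, then $X-X(p)$ takes opposite values at $z$ and $2p-z$. So this function changes sign an odd number of times on each half of the link of $p$, which gives (iii).
\end{proof}

By (iii), when level sets are projected to $\Sigma$, a branch point lying on the image has odd degree in it.

\subsection{Cutting out the square}

We cut the sphere along three arcs and apply Lemma~\ref{lem:grid} to what remains.

\medskip\noindent\textbf{Step 1. An arc from $b_1$ to $b_2$.}
Theorem~\ref{thm:branch}(ii) says that $\lambda=\frac k2\varphi$ is at most $k$ on $P(R)$. Let $X$ be the function given by Lemma~\ref{lem:coord} for this form, and let $M=\frac k2+k\Z$. Since $\varphi$ has odd coefficients, $X$ takes values in $k\Z$ at the lifts of $a_1,a_2$, and values in $M$ at the lifts of $b_1,b_2$.

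The set $X^{-1}(M)$ is $\Gamma$-invariant. Its image in $\Sigma$ is a finite graph that avoids $a_1,a_2$, and whose only vertices of odd degree are $b_1,b_2$. So this graph contains an arc from $b_1$ to $b_2$. Let $\Delta$ be the closed disk obtained from $\Sigma$ by removing a thin open regular neighborhood of this arc. Then $a_1,a_2$ lie in the interior of $\Delta$, and we may assume that $X$ is within $\eta/2$ of $M$ on $\sigma^{-1}(\partial\Delta)$.

\medskip\noindent\textbf{Step 2. Arcs from $a_1$ and $a_2$ to $\partial\Delta$.}
Let $\widetilde\Delta$ be the component of $\sigma^{-1}(\Delta)$ that contains the origin, and let $\Gamma'$ be its stabilizer, so that $\Delta=\widetilde\Delta/\Gamma'$. The fundamental group of $\Delta\setminus\{a_1,a_2\}$ is generated by a loop around each puncture. Hence $\Gamma'$ is generated by the half-turn about $0$ and the half-turn about some lift $v$ of $a_2$. The vector $v$ is odd.

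By Theorem~\ref{thm:branch}(i) and Lemma~\ref{lem:polygon}, the symmetric convex set $P(R)$ contains no $\mu v$ with $\mu>1$. So there is a linear form $\lambda'$ with $\lambda'(v)=k$ and $\lambda'\leq k$ on $P(R)$. Let $Y$ be the function given by Lemma~\ref{lem:coord} for $\lambda'$.

The two generators of $\Gamma'$ change $Y$ into $-Y$ and $2k-Y$. Thus the disjoint sets
\[
\widetilde\Delta\cap Y^{-1}(2k\Z)\qquad\text{and}\qquad\widetilde\Delta\cap Y^{-1}(k+2k\Z)
\]
are $\Gamma'$-invariant, and they project to disjoint finite graphs in $\Delta$. The only vertex of odd degree in the interior of $\Delta$ is $a_1$ for the first graph, and $a_2$ for the second. Following these graphs, we get disjoint arcs $\alpha_1$ and $\alpha_2$, where $\alpha_i$ runs from $a_i$ to $\partial\Delta$.

\medskip\noindent\textbf{Step 3. The quadrilateral.}
Remove thin regular neighborhoods of $\alpha_1$ and $\alpha_2$ from $\Delta$. We obtain a quadrilateral $Q$ in which $S_1$ runs around $\alpha_1$, the side $S_3$ runs around $\alpha_2$, and $S_2,S_4$ follow $\partial\Delta$. Move its boundary slightly, so that it is in general position with respect to $G^+$. As $Q$ is a disk without branch points, it lifts homeomorphically into $\widetilde\Delta$. Fix a lift, and use it to regard $X$ and $Y$ as functions on $Q$.

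If the neighborhoods are thin enough, then $Y$ is within $\eta$ of a fixed even multiple of $k$ on $S_1$, and within $\eta$ of a fixed odd multiple of $k$ on $S_3$. Similarly, there are $\xi,\xi'\in M$ such that $X$ is within $\eta$ of $\xi$ on $S_2$ and within $\eta$ of $\xi'$ on $S_4$.

The side $S_1$ follows $\alpha_1$, turns around $a_1$, and comes back. So, up to an error that we can make arbitrarily small, the ends of its lift are exchanged by the half-turn about a lift $p$ of $a_1$. Lemma~\ref{lem:coord}(i) then gives $\xi+\xi'=2\lambda(p)\in2k\Z$. As $\xi\notin k\Z$, we have $\xi\neq\xi'$, and so $|\xi-\xi'|\geq k$.

It follows that along every crossing of $Q$, one of $X$ and $Y$ changes by at least $k-2\eta$. On the other hand, an arc that meets $G^+$ in fewer than $t$ points consists of at most $t$ subarcs, each in the closure of a face. By Lemma~\ref{lem:coord}(ii), both functions change by at most $t(2+\eta)$ along such an arc. By~\eqref{eq:eta}, every crossing therefore meets $G^+$ in at least $t$ points. Lemma~\ref{lem:grid} gives a $t\times t$ grid minor in $G^+$, and hence in $G$. This proves Theorem~\ref{thm:main}.\qed

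\section{A lower bound for treewidth}\label{sec:lower}

Let $\Sph$ be the unit sphere in $\R^3$. From now on, $|\gamma|$ denotes the ordinary length of a curve or graph $\gamma$ on $\Sph$. We define a perturbed length in which bisecting the sphere costs at least $2\pi-\eps/2$, while every quadrilateral can be crossed at cost at most $\pi-\eps/2$. The ratio of these two numbers exceeds $2$. We then approximate the perturbed sphere by triangulations.

\subsection{The perturbed sphere}

Fix $\theta_0=10^{-3}$.

\begin{lemma}\label{lem:omega}
There is a continuous function $\omega(x,v)$ of a point $x\in\Sph$ and a unit tangent vector $v$ at $x$, with $|\omega|\leq1$ and $\omega(x,-v)=\omega(x,v)$, such that:
\begin{enumerate}
\item the integral of $\omega$ along every great circle is $0$;
\item every half great circle can be rotated about its ends, in either prescribed direction, by an angle in $[\theta_0,2\theta_0]$, so that the integral of $\omega$ along it becomes at most $-1$.
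\end{enumerate}
\end{lemma}

\begin{proof}
The function $n\mapsto\|n\|_1$ on $\Sph$ is positive and piecewise linear, so it is not constant on any arc of a great circle. By compactness, there is a constant $A$ such that $A\|n\|_1$ varies by at least $1$ on each such arc of length $\theta_0$. Let $f\colon\R\to\Sph$ be continuous, $1$-periodic and onto, and put $V(n)=f(A\|n\|_1)$. Then $V(-n)=V(n)$, and $V$ maps each such arc onto $\Sph$. Define
\[
\omega(x,v)=\langle V(x\times v),\,x\rangle .
\]
Along the great circle $s\mapsto x\cos s+v\sin s$, the normal $n=x\times v$ is constant. So the integral of $\omega$ is $0$ over $[0,2\pi]$ and $2\langle V(n),v\rangle$ over $[0,\pi]$. When the half circle is rotated about its ends by an angle $\theta$, its normal $n_\theta$ moves along a great circle at unit speed. Choose $\theta\in[\theta_0,2\theta_0]$ with $V(n_\theta)=-v$. The integral is then $-2\cos\theta\leq-1$.
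\end{proof}

For $\eps>0$, define the \emph{cost} of a piecewise smooth curve, or of a finite graph with geodesic edges, by
\[
\ell(\gamma)=|\gamma|+\eps\int_\gamma\omega .
\]

The isoperimetric inequality on $\Sph$ states that a set of area $s$ has perimeter at least $\sqrt{s(4\pi-s)}$, with equality only for caps, up to null sets~\cite{BZ}. So for any sets whose areas are all at most $s$,
\begin{equation}\label{eq:iso}
\text{sum of perimeters}\ \geq\ (\text{sum of areas})\cdot\sqrt{4\pi/s-1}.
\end{equation}

\begin{lemma}\label{lem:sep}
For all sufficiently small $\eps$, every finite graph $H$ with geodesic edges whose faces have area at most $2\pi+\eps^2$ satisfies $\ell(H)\geq2\pi-\eps/2$.
\end{lemma}

\begin{proof}
Consider a sequence of counterexamples with $\eps\to0$. Let $E$ be a face of $H$ of largest area $s$. Applying~\eqref{eq:iso} to the faces gives
\[
|H|\geq2\pi\sqrt{4\pi/s-1}\geq2\pi-O(\eps^2).
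\]
As $|H|\leq\ell(H)/(1-\eps)$, we get $|H|\to2\pi$ and $s\to2\pi$. It suffices to show that $\int_H\omega\to0$ along a subsequence, since then $\ell(H)\geq2\pi-o(\eps)$, a contradiction.

Split the edges with $E$ on exactly one side into cycles, and for each cycle take the smaller of the two disks that it bounds. The symmetric difference of these disks is $E$ or its complement, up to a null set. So their areas sum to at least $2\pi-o(1)$, while their perimeters sum to at most $|H|$. By~\eqref{eq:iso}, the largest of them has area $2\pi-o(1)$. Its boundary $C$ has length $2\pi+o(1)$, and so the rest of $H$ has length $o(1)$.

Parametrize $C$ by $[0,2\pi]$ at constant speed. Along a subsequence, $C$ converges uniformly to a closed curve $\gamma$ of length at most $2\pi$. By compactness for sets of bounded perimeter, we may also assume that the disks converge in $L^1$ to a set of area $2\pi$ and perimeter at most $2\pi$. This set is a hemisphere, and its boundary is contained in $\gamma$. Hence $\gamma$ is a great circle, traversed once at unit speed. The velocities of the curves $C$ converge weakly in $L^2$ to that of $\gamma$, and their norms converge too, so they converge strongly. Therefore $\int_C\omega\to\int_\gamma\omega=0$.
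\end{proof}

\begin{lemma}\label{lem:cross}
For all sufficiently small $\eps$, every quadrilateral $Q\subseteq\Sph$ bounded by a geodesic polygon has a crossing of cost at most $\pi-\eps/2$.
\end{lemma}

\begin{proof}
Suppose not, and put $\delta=4\eps$. Then every crossing has length at least $(\pi-\eps/2)/(1+\eps)\geq\pi-\delta$. We show that $Q$ contains a near-hemisphere touching two opposite sides, and find a cheap crossing inside it. Indices of sides are taken modulo $4$.

\medskip\noindent\textbf{Step 1. An inscribed cap.}
Let $Z_i$ be the set of points of $Q$ having a nearest point of $\partial Q$ on $S_i$. These closed sets cover $Q$, and $S_i\subseteq Z_i$. By the Poincar\'e--Miranda theorem, there is $z\in Q$ with $\dist(z,Z_1)=\dist(z,Z_3)$ and $\dist(z,Z_2)=\dist(z,Z_4)$. Since $z$ lies in some $Z_i$, it also lies in $Z_{i+2}$. Thus $Q$ contains a closed cap $U$ whose boundary meets two opposite sides, say at $p\in S_1$ and $q\in S_3$.

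Write the radius of $U$ as $\pi/2+\rho$. If $\rho<0$, then $U$ is convex with diameter $\pi+2\rho$. Hence $\rho\geq-\delta/2$.

\medskip\noindent\textbf{Step 2. Proving that $\rho\leq5\delta/2$.}
Suppose that $\rho>5\delta/2$, and put $r=\pi/2-\rho$. The closure $K$ of $\Sph\setminus Q$ lies in a cap of radius $r$. Its convex hull $\Omega$ has perimeter at most $2\pi$, and $\partial\Omega$ lies in $Q$ and passes through $p$ and $q$. The centre $o$ of the smallest cap containing $K$ belongs to $\Omega$, and all of $\Omega$ is within distance $r$ of $o$.

The common points of $\partial\Omega$ and $\partial Q$ occur in the same cyclic order on both curves. The rest of $\partial\Omega$ consists of open segments, which we call \emph{lids}. Each lid lies in its own component of $\Omega\setminus K$, its \emph{pocket}, which is bounded by the lid and an arc of $\partial Q$. A lid has length at most $2r<\pi-\delta$, so it does not join opposite sides. Therefore $S_2$ and $S_4$ also meet $\partial\Omega$.

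Let $p_i$ be the last point of $S_i$ on $\partial\Omega$, and let $q_i$ be the first point of $S_{i+1}$ on $\partial\Omega$. Either $p_i=q_i$, or $p_iq_i$ is a lid whose pocket is otherwise bounded by $S_i\cup S_{i+1}$. Let $l_i=|p_iq_i|$, and let $s_i$ be the length of $\partial\Omega$ from $q_{i-1}$ to $p_i$. With $d_Q$ denoting ordinary distance measured along curves in $Q$, put
\[
x_i=d_Q(p_i,S_{i+1})\leq l_i,\qquad y_i=d_Q(q_i,S_i)\leq l_i,\qquad e_i=2l_i-x_i-y_i\geq0 .
\]
There is a crossing from $S_{i-1}$ through $q_{i-1}$ and $p_i$ to $S_{i+1}$, which gives
\begin{equation}\label{eq:via}
y_{i-1}+s_i+x_i\geq\pi-\delta .
\end{equation}
Summing over $i$ and using $\sum_i(l_i+s_i)\leq2\pi$, we obtain
\begin{equation}\label{eq:deficit}
\sum_i(s_i+e_i)\leq4\delta .
\end{equation}

\begin{claim}\label{cl:pocket}
If $l_i>r+e_i$, then $o$ lies in the pocket with lid $p_iq_i$.
\end{claim}

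\begin{proofclaim}
The hypothesis reads $x_i+y_i-l_i>r$. So $x_i,y_i,l_i>r$, and we can choose $p',q'$ on the open lid with
\[
|p'q'|=r,\qquad |p_ip'|<x_i-r,\qquad |q_iq'|<y_i-r .
\]
Then $d_Q(p',S_{i+1})>r$ and $d_Q(q',S_i)>r$. The triangle $p'q'o$ lies in $\Omega$. Its sides have length at most $r<\pi/2$, so its diameter is at most $r$.

Move a point $z$ along the segment from the midpoint of $p'q'$ to $o$, and suppose that the triangle $p'q'z$ meets $K$ at some time. At the first such time it lies in the closure of the pocket, hence in $Q$, and it contains a point of $S_i\cup S_{i+1}$. That point is within $d_Q$-distance $r$ of both $p'$ and $q'$, a contradiction. So the triangle $p'q'o$ avoids $K$, and lies in the pocket.
\end{proofclaim}

Since pockets are disjoint, there is an index $i$ with $l_{i-1}\leq r+e_{i-1}$ and $l_i\leq r+e_i$. By~\eqref{eq:via} and~\eqref{eq:deficit},
\[
\pi-\delta\leq l_{i-1}+s_i+l_i\leq2r+4\delta=\pi-2\rho+4\delta .
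\]
This contradicts $\rho>5\delta/2$. Together with Step~1, we have shown that $|\rho|\leq10\eps$.

\medskip\noindent\textbf{Step 3. A cheap crossing.}
Use colatitude $\vartheta$ and longitude $\psi$ about the centre of $U$, chosen so that $p$ has longitude $0$ and $q$ has longitude $L\leq\pi$. The arc of $\partial U$ from $p$ to $q$ is a crossing, so $L\geq\pi-\delta$.

Rotate the half equator $\{\vartheta=\pi/2,\ 0\leq\psi\leq\pi\}$ about its ends, towards the centre of $U$. By Lemma~\ref{lem:omega}, for some angle $\theta\in[\theta_0,2\theta_0]$ we get a half great circle $\gamma$ with $\int_\gamma\omega\leq-1$. Let $\gamma^*$ be its image under the map
\[
(\vartheta,\psi)\mapsto\bigl((1+2\rho/\pi)\vartheta,\ L\psi/\pi\bigr).
\]
Then $\gamma^*$ joins $p$ to $q$ within $U$, so it is a crossing.

Parametrize $\gamma$ by arc length. Along it we have $|\vartheta-\pi/2|\leq\theta$, $|\dot\vartheta|\leq\theta$ and $\dot\psi^2\leq2$. Taylor's formula gives $\sin^2\bigl((1+2\rho/\pi)\vartheta\bigr)\leq\sin^2\vartheta+2\theta|\rho|+\rho^2$. Since $\dot\vartheta^2+\dot\psi^2\sin^2\vartheta=1$, the squared speed of $\gamma^*$ is at most
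\[
(1+2|\rho|/\pi)^2\,\dot\vartheta^2+\bigl(\sin^2\vartheta+2\theta|\rho|+\rho^2\bigr)\dot\psi^2\ \leq\ 1+5\theta|\rho|+3\rho^2 .
\]
Using $\theta\leq2\cdot10^{-3}$ and $|\rho|\leq10\eps$, we get $|\gamma^*|\leq\pi+\eps/5+O(\eps^2)$. Moreover, $\gamma^*$ is within $O(\eps)$ of $\gamma$ in the $C^1$ norm, so $\int_{\gamma^*}\omega\leq-1+o(1)$ by uniform continuity of $\omega$. These estimates are uniform in $Q$. Hence $\ell(\gamma^*)\leq\pi-4\eps/5+o(\eps)<\pi-\eps/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $\eps\leq1/100$ for which Lemmas~\ref{lem:sep} and~\ref{lem:cross} hold, and put $B=\pi-\eps/2$. Let $d(x,y)$ be the infimum of the costs of curves from $x$ to $y$. Since $\omega$ is continuous, polygonal curves give the same infimum. Asymptotic notation now refers to $N\to\infty$.

\begin{lemma}\label{lem:mesh}
For all large $N$ there is a geodesic triangulation $G_N$ of $\Sph$ whose edges have cost at most $1/N$, such that $\dist_{G_N}(x,y)\leq N\,d(x,y)+o(N)$, uniformly over its vertices $x,y$.
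\end{lemma}

\begin{proof}
Fix a small $\tau>0$, and take a geodesic triangulation with triangles of diameter at most $\tau$. Call its vertices \emph{hubs}. Join every two hubs $x,y$ by a polygonal curve of cost at most $d(x,y)+\tau$, and add to the triangulation all great circles containing a segment of these curves. The resulting plane graph $H$ has convex faces of diameter at most $\tau$. Every point of $H$ is joined to a hub by a curve in $H$ of length $O(\tau)$.

Subdivide each edge of $H$ into as few pieces of cost at most $1/N$ as possible. Fill each face as follows. Take its boundary polygon, add the midpoints of its edges, and shrink it very slightly towards an interior point. Continue to shrink this copy towards that point, in $O(\tau N)$ steps of size at most $1/(10N)$, and triangulate the rings between consecutive polygons. This adds no vertex to $H$, and all new edges have cost less than $1/N$.

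Every vertex is now within $O(\tau N)+O_\tau(1)$ edges of a hub. Hence any two vertices $x,y$ are at distance at most $N\,d(x,y)+O(\tau N)+O_\tau(1)$. It remains to let $\tau$ tend to $0$ sufficiently slowly with $N$.
\end{proof}

\begin{lemma}\label{lem:twN}
We have $\tw(G_N)\geq(2\pi-\eps/2)N-o(N)$.
\end{lemma}

\begin{proof}
We may assume that $\tw(G_N)\leq2\pi N$. Give each vertex a weight equal to a third of the area of its incident triangles. Some bag $S$ of an optimal tree-decomposition has the property that all components of $G_N-S$ have weight at most $2\pi$. As $G_N$ is a triangulation, each face of $G_N[S]$ contains at most one of these components. The triangles incident with $S$ have total area $O(|S|/N^2)=o(1)$. So every face of $G_N[S]$ has area at most $2\pi+o(1)$.

Call such a face \emph{large} if its area is at least $N^{-1/2}$. The graph $G_N[S]$ has at most $3|S|$ edges, so its length is $O(1)$. By~\eqref{eq:iso}, the faces that are not large have total area $o(1)$. Let $H$ be an edge-minimal subgraph of $G_N[S]$ in which distinct large faces remain in distinct faces. Each face of $H$ contains exactly one large face, and so has area at most $2\pi+o(1)$. There are $O(\sqrt N)$ such faces, so $H$ has at most $|S|+O(\sqrt N)$ edges by Euler's formula. Each edge costs at most $1/N$, and Lemma~\ref{lem:sep} gives the result.
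\end{proof}

\begin{lemma}\label{lem:gmN}
We have $\gm(G_N)\leq BN+o(N)$.
\end{lemma}

\begin{proof}
Fix a positive integer $m$. By Lemma~\ref{lem:mesh}, there is an integer $j=BN/m+o(N)$ such that any two vertices $x,y$ with $d(x,y)\leq B/m+2/N$ are joined by a path with fewer than $j$ edges.

Consider a model of the $s\times s$ grid in $G_N$, with $s\geq2j+3$. Its concentric squares give disjoint nested cycles $C_0,C_1,\dots,C_j$ of $G_N$, starting from the outermost one. Let $D$ be the disk bounded by $C_0$ that contains $C_j$, and let $Q\subseteq D$ be the disk bounded by $C_j$. Make $Q$ a quadrilateral by choosing a corner in each of the four corner branch sets on $C_j$.

By Lemma~\ref{lem:cross}, $Q$ has a crossing of cost at most $B$. Divide it into $m$ pieces of equal cost. Replace each division point by a vertex of $Q$ at $d$-distance at most $1/N$, choosing the first and last vertices on the same sides as the ends of the crossing. Join consecutive vertices by paths with fewer than $j$ edges. Because of the nested cycles, none of these paths reaches $C_0$.

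We thus obtain a walk in the interior of $D$, with fewer than $mj$ edges, between opposite sides of $Q$. This walk meets each of the $s-2j-2$ disjoint rows, or columns, of the model that lie strictly between these sides. Hence $s\leq(m+2)j+2=(1+2/m)BN+o(N)$. As $m$ is arbitrary, the lemma follows.
\end{proof}

Finally, choose $c$ with
\[
2<c<\frac{2\pi-\eps/2}{\pi-\eps/2}.
\]
For large $t$, Lemma~\ref{lem:gmN} provides $N=(1-o(1))\,t/B$ such that $G_N$ has no $t\times t$ grid minor. By Lemma~\ref{lem:twN}, this graph has treewidth at least $ct$. This proves Theorem~\ref{thm:lower}.\qed

\end{document}
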